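\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The construction theorem for logarithmic Frobenius manifolds]
{A short proof of the construction theorem for Frobenius manifolds with logarithmic poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Reichelt's construction theorem for logarithmic Frobenius manifolds, and with it of the theorem of Hertling and Manin. The initial manifold is moved with a velocity which is a product of its own tangent vectors and the Euler field. This leads to two explicit Cauchy problems, one for existence and one for uniqueness. No condition on the residues is needed.
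\end{abstract}

\maketitle

\section*{Introduction}

\noindent A Frobenius manifold with logarithmic poles induces on a suitable submanifold $M$ a Frobenius type structure. This is a vector bundle with a flat connection, a Higgs field $\calc$, two endomorphisms $\calu,\calv$ and a metric, and the unit field gives a flat section $\xi$ of it. Reichelt \cite[theorem 1.12]{Re} proved a converse: under an injectivity, a generation and an eigenvector condition on $\xi$, every such structure comes from a unique logarithmic Frobenius manifold (theorem \ref{T:main} below). The case without poles is due to Hertling and Manin \cite[theorem 4.5]{HM}, who built on work of Malgrange \cite{Mal}, Dubrovin \cite{Du}, and Kontsevich and Manin \cite{KM}.

\medskip
\noindent The proofs in \cite{HM} and \cite{Re} unfold a meromorphic connection on $\mathbb{P}^1\times M$. For a new parameter $y$ they prescribe the vector $\calc_{\p_y}\xi$ and use the generation condition to recover the endomorphism $\calc_{\p_y}$ from it, order by order. Convergence and the extension of the pairing are proved afterwards. Sabbah showed how to reduce the number of equations \cite[remark 2.10]{HM}. The same normalization is used in Iritani's reconstruction of quantum $D$-modules (\cite[theorem 4.9]{Ir1}, \cite[proposition 5.8]{Ir2}, see also \cite[section 3.1]{LLYZ}) and in the formal unfolding theorem of \cite{HLYZZ}. Uniqueness in \cite{HM} rests on flat frames and flat coordinates. These need not exist at a logarithmic pole, and \cite{Re} has to follow elementary sections through a change of coordinates instead.

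\medskip
\noindent Here we prescribe the whole endomorphism $\calc_{\p_y}$, as a monomial in the endomorphisms already present. Suppose that $f$ embeds $M$ in a Frobenius manifold with Euler field $E$, and let $X_1,\dots,X_m$ be logarithmic coordinate fields on $M$. For a monomial $P$, let $f$ evolve by
\[
\p_y f=P(E,f_*X_1,\dots,f_*X_m),
\]
where the product is that of the Frobenius manifold. The operators $B_0,\dots,B_m$ of multiplication by $E,f_*X_1,\dots,f_*X_m$ then evolve by
\[
\p_y B_a=\delta_a\,P(B_0,\dots,B_m),
\]
where the $\delta_a$ are linear operators which are known from the initial data. The second system does not mention the ambient manifold, so we can use it to construct one. The first equation then maps this manifold to any other solution. The generation condition is needed only to find a monomial which points in a new direction.

\medskip
\noindent Several parts of the earlier proofs disappear. Nothing has to be recovered from $\calc_{\p_y}\xi$, and no formal solution has to be built. The metric is dealt with by noting that the adjoints of the $B_a$ solve the same system. We use no bundle on $\mathbb{P}^1\times M$, no elementary sections and no flat coordinates, and the residues never appear. Apart from basic complex analysis, the only result which we quote is the Cauchy--Kovalevski theorem, which \cite{HM} and \cite{Re} use as well.

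\medskip
\noindent The following ideas are borrowed. Adding one parameter at a time, and checking integrability by differentiating in that parameter, is the method of \cite{HM}. Flows attached to polynomials in the divisor classes occur, formally and on the level of $J$-functions, in work of Iritani \cite[example 4.14]{Ir1}, Ciocan-Fontanine and Kim \cite{CK} and Givental \cite{Gi}. Our second system is a counterpart of these flows for connection matrices. Our first equation is a relative of the hydrodynamic flows $\p_yf=X\circ\p_tf$ of \cite{Du} and \cite{LPR}. Proposition \ref{P:iso} is the standard construction by a primitive section, which goes back to K.~Saito (see \cite{Sab}, \cite{He} and \cite[propositions 1.7 and 1.11]{Re}); we include its proof. What appears to be new is the use of the two equations as a pair to prove the construction theorem.

\section{Unfoldings of Frobenius type structures}\label{S:main}

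This section contains the complete proof. After the definitions we treat the case in which no unfolding is needed (proposition \ref{P:iso}). Lemmas \ref{L:flow} and \ref{L:ext} reduce theorem \ref{T:main} to that case.

\subsection{Definitions}

All manifolds, bundles, sections and maps are holomorphic germs at a point $0$. The Cauchy--Kovalevski theorem \cite[chapter 1.D]{Fo} is used in the following form. \emph{Let $w_0(t)$ be a holomorphic germ with values in $\mc^k$, and let $G$ be $\mc^k$-valued and holomorphic near $(0,w_0(0),\p_tw_0(0))$. Then the problem
\[
\p_yw=G(t,w,\p_tw),\qquad w|_{y=0}=w_0
\]
has exactly one holomorphic solution germ $w(t,y)$.}

\medskip
Let $M$ have coordinates $t_1,\dots,t_m$ and let $D=\{t_1\cdots t_r=0\}$, where $0\le r\le m$. We write $T_M$ for the logarithmic tangent bundle $Der_M(\log D)$. It has the commuting frame
\[
X_a=t_a\p_{t_a}\quad(a\le r),\qquad X_a=\p_{t_a}\quad(a>r).
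\]

\begin{definition}
A \emph{logarithmic Frobenius manifold} is a pair $(M,D)$ with the following data on $T_M$: a commutative and associative multiplication $\circ$ with unit $e$, a nondegenerate symmetric form $g$ with $g(X\circ Y,Z)=g(X,Y\circ Z)$, and a section $E$. On $M\setminus D$ one requires that the Levi-Civita connection $\nabla$ of $g$ is flat, that the tensor $\nabla\circ$ is symmetric, and that for some $d\in\mc$
\[
\nabla e=0,\qquad \Lie_E(\circ)=\circ,\qquad \Lie_E(g)=(2-d)g.
\]
\end{definition}

\begin{definition}\label{D:FTS}
A \emph{(logarithmic) Frobenius type structure} on $(M,D)$ is a vector bundle $K$ together with
\begin{enumerate}
\item a flat connection $\nabla$ with logarithmic pole along $D$, a flat nondegenerate symmetric form $g$, and a flat skew-adjoint endomorphism $\calv$;
\item an endomorphism $\calu$ and a bundle map $\calc:T_M\to\End K$ such that $\calu$ and all $\calc_X$ are self-adjoint, commute with each other, and satisfy
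\begin{align}
\nabla_X(\calc_Y)-\nabla_Y(\calc_X)-\calc_{[X,Y]}&=0,\label{E:C}\\
\nabla_X(\calu)-[\calc_X,\calv]+\calc_X&=0.\label{E:U}
\end{align}
\end{enumerate}
\end{definition}

Let $(N,D_N)$ be a second pair, with coordinates $x_1,\dots,x_n$ and $D_N=\{x_1\cdots x_s=0\}$. A map $f=(f_1,\dots,f_n):M\to N$ is \emph{logarithmic} if $f^{-1}(D_N)\subset D$. Equivalently, each of $f_1,\dots,f_s$ is a unit times a monomial in $t_1,\dots,t_r$. Such a map pulls back logarithmic forms to logarithmic forms. So it has a differential $f_*:T_M\to f^*T_N$, and a Frobenius type structure $L$ on $N$ has a pullback $f^*L$, with Higgs field $X\mapsto\calc_{f_*X}$. A \emph{morphism} $(f,h):K\to L$ consists of a logarithmic map $f$ and an isomorphism $h:K\to f^*L$ of Frobenius type structures.

\subsection{The isomorphism case}

\begin{proposition}\label{P:iso}
\textup{(a)} On a logarithmic Frobenius manifold, $T_M$ is a Frobenius type structure with the form $g$, its Levi-Civita connection, and
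\begin{equation}\label{E:nat}
\calc_XY=-X\circ Y,\qquad \calu X=E\circ X,\qquad \calv X=\nabla_XE-\tfrac{2-d}{2}X.
\end{equation}
\textup{(b)} Let $K$ be a Frobenius type structure on $(M,D)$ and $\xi$ a flat section with $\calv\xi=\frac d2\xi$. Suppose that $\theta:T_M\to K$, $X\mapsto-\calc_X\xi$, is bijective. Then $(M,D)$ carries the structure of a logarithmic Frobenius manifold for which $\theta$ is an isomorphism of Frobenius type structures and $\theta e=\xi$.
\end{proposition}

\begin{proof}
Both parts follow from the same identities. Consider on $T_M$ a nondegenerate symmetric form $g$ with Levi-Civita connection $\nabla$, a commutative multiplication and a section $E$. Define $\calc,\calu,\calv$ by \eqref{E:nat}. As $\nabla$ has no torsion, the left side of \eqref{E:C} sends $Z$ to $(\nabla_Y\circ)(X,Z)-(\nabla_X\circ)(Y,Z)$. So \eqref{E:C} says that $\nabla\circ$ is symmetric. Assume this, and put $WX=\nabla_XE$. From $[E,X]=\nabla_EX-WX$ we get
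\begin{align*}
\Lie_E(g)(X,Y)&=g(WX,Y)+g(X,WY),\\
\Lie_E(\circ)(X,Y)&=(\nabla_X\circ)(E,Y)+WX\circ Y+X\circ WY-W(X\circ Y)\\
&=\nabla_X(\calu)Y-[\calc_X,\calv]Y.
\end{align*}
Hence $\Lie_E(g)=(2-d)g$ says that $\calv$ is skew-adjoint, and $\Lie_E(\circ)=\circ$ says that \eqref{E:U} holds.

(a) Koszul's formula in the frame $X_a$ shows that $\nabla$ is logarithmic. Only the flatness of $\calv$ remains to be checked. The tensor $g(\nabla_X(\calv)Y,Z)$ is symmetric in $X,Y$, because $\nabla$ is flat and torsion free, and it is skew in $Y,Z$. Such a tensor is zero.

(b) Identify $K$ with $T_M$ by $\theta$. Put $e=\xi$, $E=\calu\xi$ and $X\circ Y=-\calc_XY=\calc_X\calc_Y\xi$. Since $\calu$ and the $\calc_X$ commute, $\circ$ is commutative and associative with unit $e$, and $\calu X=E\circ X$. Since the $\calc_X$ are self-adjoint, $g$ is invariant. Applied to $\xi$, the equations \eqref{E:C} and \eqref{E:U} read
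\[
\nabla_XY-\nabla_YX=[X,Y],\qquad \nabla_XE=\calv X+\tfrac{2-d}{2}X.
\]
So $\nabla$ is the Levi-Civita connection and \eqref{E:nat} holds. The identities above give the remaining axioms.
\end{proof}

\subsection{The general case}

\begin{theorem}[Reichelt]\label{T:main}
Let $K$ be a Frobenius type structure on $(M,D)$, and let $\xi$ be a section of $K$ which is flat on $M\setminus D$. Assume:
\begin{itemize}
\item[(IC)] the map $X\mapsto\calc_X\xi$ is injective on the fibre of $T_M$ at $0$;
\item[(GC)] $\xi(0)$ generates the fibre $K_0$ under $\calu$ and the $\calc_X$;
\item[(EC)] $\calv\xi=\frac d2\xi$ for some $d\in\mc$.
\end{itemize}
Then there are a logarithmic Frobenius manifold $(\tilde M,\tilde D)$, an embedding $i:M\to\tilde M$ with $i(M)\cap\tilde D=i(D)$, and an isomorphism $j:K\to i^*T_{\tilde M}$ of Frobenius type structures with $j\xi=e$.

These data are unique up to unique isomorphism. That is, if $(N,D_N,f,h)$ has the same properties, then there is exactly one isomorphism $\varphi:\tilde M\to N$ of logarithmic Frobenius manifolds with $\varphi\, i=f$ and $\varphi_*\,j=h$.
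\end{theorem}

The equality $i(M)\cap\tilde D=i(D)$ is one of analytic subspaces: a reduced equation of $\tilde D$ pulls back to a reduced equation of $D$. This reading and the normalization $j\xi=e$ are implicit in \cite{Re}, and uniqueness fails without them (remark \ref{R:conv}).

\medskip
\noindent The proof has three parts. In \textbf{(A)} we attach to each monomial a one-parameter unfolding of $K$. In \textbf{(B)} we show that morphisms into Frobenius manifolds extend uniquely to this unfolding. Neither part involves $\xi$. In \textbf{(C)} we repeat the step until proposition \ref{P:iso} applies.

\medskip
\noindent\textbf{(A) The unfolding attached to a monomial.}
Put $B_0=\calu$ and $B_a=-\calc_{X_a}$ for $1\le a\le m$. On sections of $\End K$ define
\[
\delta_0A=[\calv,A]+A,\qquad \delta_aA=\nabla_{X_a}(A)\quad(1\le a\le m).
\]
By part (1) of definition \ref{D:FTS}, these operators commute with each other and with taking the adjoint $A\mapsto A^*$. Part (2) of the definition says exactly that
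\begin{equation}\label{E:B}
\delta_aB_b=\delta_bB_a,\qquad [B_a,B_b]=0,\qquad B_a^*=B_a\qquad(0\le a,b\le m).
\end{equation}
Let $M'=M\times\mc$ and $D'=D\times\mc$, with new coordinate $y$ and $X_{m+1}=\p_y$. Let $K'$ be the pullback of $(K,\nabla,g,\calv)$ to $M'$, so that $\delta_{m+1}=\p_y$. Fix a monomial
\[
P(B)=B_{a_1}\cdots B_{a_p},\qquad p\ge0,\quad 0\le a_1,\dots,a_p\le m,
\]
with its factors in this order. The empty product is the identity.

\begin{lemma}\label{L:flow}
The endomorphisms $B_0,\dots,B_m$ have unique extensions to $K'$ which, together with $B_{m+1}=P(B)$, make $K'$ a Frobenius type structure on $(M',D')$.
\end{lemma}

\begin{proof}
Write $F=P(B)$. By \eqref{E:B}, the extensions have to satisfy
\begin{equation}\label{E:flow}
\p_yB_a=\delta_aF\qquad(0\le a\le m).
\end{equation}
In a frame of $K$, the right side is a polynomial in the entries of the $B_b$ and their first $t$-derivatives. Its coefficients are holomorphic in $t$, because $\nabla$ is only applied along logarithmic fields. By the Cauchy--Kovalevski theorem there is exactly one solution with the given values at $y=0$. We check the three conditions \eqref{E:B} for it, first for $a,b\le m$.

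We have $\p_y(\delta_aB_b-\delta_bB_a)=(\delta_a\delta_b-\delta_b\delta_a)F=0$. This gives the first condition.

Put $\delta_0^+=\delta_0+\id$ and $\delta_a^+=\delta_a$ for $a\ge1$, so that $\delta_a^+[A,A']=[\delta_aA,A']+[A,\delta_aA']$. With the first condition we obtain
\[
\p_y[B_a,B_b]=[\delta_aF,B_b]-[\delta_bF,B_a]=\delta_a^+[F,B_b]-\delta_b^+[F,B_a].
\]
Suppose that all $[B_a,B_b]$ are divisible by $y^k$, as is the case for $k=1$. Since $F$ is a product of the $B_a$, all $[F,B_b]$ are divisible by $y^k$, and hence so is the right side. Therefore all $[B_a,B_b]$ are divisible by $y^{k+1}$. By induction they vanish.

As the $B_a$ commute, $P(B)^*=P(B^*)$. So the $B_a^*$ solve \eqref{E:flow} too, with the same initial values, and thus $B_a^*=B_a$.

Finally, $F$ is now self-adjoint and commutes with all $B_a$. Together with \eqref{E:flow}, these are the conditions \eqref{E:B} which involve the index $m+1$.
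\end{proof}

\noindent\textbf{(B) Extension of morphisms.}
Let $K'$ carry the structure of lemma \ref{L:flow}. Let $(N,D_N)$ be a logarithmic Frobenius manifold, with coordinates $x_1,\dots,x_n$ and $D_N=\{x_1\cdots x_s=0\}$.

\begin{lemma}\label{L:ext}
Every morphism $(f,h):K\to T_N$ extends uniquely to a morphism $(f',h'):K'\to T_N$. For $k\le s$ the quotient $f'_k/f_k$ is a unit.
\end{lemma}

\begin{proof}
Let $f'$ be a logarithmic map which extends $f$. For $k\le s$ the function $f'_k$ is a unit times a monomial in $t_1,\dots,t_r$, and $f_k$ is a unit times the same monomial. So the logarithmic extensions of $f$ are exactly the maps
\[
f'_k=f_k\exp(u_k)\quad(k\le s),\qquad f'_k=f_k+u_k\quad(k>s),
\]
where $u=(u_1,\dots,u_n)$ is holomorphic and vanishes at $y=0$. Put $v_0=E(f')$ and $v_a=f'_*X_a$ for $1\le a\le m+1$. In the logarithmic coordinate frame of $T_N$ we have
\[
v_a=f_*X_a+X_au\quad(1\le a\le m),\qquad v_{m+1}=\p_yu.
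\]
In the structure $f'^*T_N$, the endomorphism $B_a$ is multiplication by $v_a$. So this structure satisfies $B_{m+1}=P(B)$ if and only if
\begin{equation}\label{E:map}
\p_yu=v_{a_1}\circ\dots\circ v_{a_p},
\end{equation}
where the product is taken at the point $f'(t,y)$ and the empty product is $e$. The right side is a holomorphic function of $t$, $u$ and $\p_tu$. By the Cauchy--Kovalevski theorem, \eqref{E:map} has exactly one solution with $u|_{y=0}=0$. It gives the only possible $f'$.

The map $h'$ has to commute with $\nabla_{\p_y}$. So the only possible $h'$ is the extension of $h$ by parallel transport in the direction $y$. This is a holomorphic isomorphism of bundles, also over $D'$, because $\nabla_{\p_y}$ has no pole. Use it to carry the structure $f'^*T_N$ to the bundle $K'$. In a frame coming from $K$ we then have $\nabla_{\p_y}=\p_y$. By flatness the matrices of $\nabla_{X_a}$, $g$ and $\calv$ do not depend on $y$, so they are those of $K$. The transported structure restricts to $K$ at $y=0$ and satisfies $B_{m+1}=P(B)$. By the uniqueness in lemma \ref{L:flow}, it is the given structure on $K'$. Thus $(f',h')$ is a morphism.
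\end{proof}

\noindent\textbf{(C) Iteration.}

\begin{proof}[Proof of theorem \ref{T:main}]
\emph{Existence.} By continuity $\nabla\xi=0$ on $M$. Let $n$ be the rank of $K$. By (IC), the sections $B_1\xi,\dots,B_m\xi$ are linearly independent at $0$. If $m<n$, then by (GC) there is a monomial $P$ such that $P(B)\xi$ is not in their span at $0$. The structure $K'$ of lemma \ref{L:flow}, with the pullback of $\xi$, again satisfies all hypotheses of the theorem. After $n-m$ such steps we reach a structure $\tilde K$ on
\[
(\tilde M,\tilde D)=(M\times\mc^{n-m},\,D\times\mc^{n-m})
\]
to which proposition \ref{P:iso}(b) applies. It makes $\tilde M$ a logarithmic Frobenius manifold and identifies $(\tilde K,\xi)$ with $(T_{\tilde M},e)$. Let $i$ be the inclusion of $M\times\{0\}$, and let $j$ be the restriction of this identification.

\emph{Uniqueness.} Let $(N,D_N,f,h)$ be given; then $\dim N=n$. By lemma \ref{L:ext}, applied $n-m$ times, $(f,h)$ extends uniquely to a morphism $(\varphi,\psi):T_{\tilde M}\to T_N$. An isomorphism as in the theorem, together with its differential, is such an extension. So there is at most one, and we have to show that $\varphi$ is one.

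The sections $\psi e$ and $e$ of $\varphi^*T_N$ are flat and agree on $M\times\{0\}$, so they are equal. Since $\psi$ respects the Higgs fields,
\[
\psi X=\psi(X\circ e)=\varphi_*X\circ\psi e=\varphi_*X.
\]
Hence $\varphi_*=\psi$ is bijective and respects $\circ$, $e$, $g$ and $E=\calu e$. Denote the added coordinates by $t_{m+1},\dots,t_n$. In the logarithmic coordinate frames we have
\[
\frac{d\varphi_1\wedge\dots\wedge d\varphi_n}{\varphi_1\cdots\varphi_s}
=\det(\varphi_*)\,\frac{dt_1\wedge\dots\wedge dt_n}{t_1\cdots t_r}.
\]
Up to units, $\varphi_1\cdots\varphi_s$ equals $f_1\cdots f_s$ by lemma \ref{L:ext}, and $f_1\cdots f_s$ equals $t_1\cdots t_r$ because $f(M)\cap D_N=f(D)$. So the ordinary Jacobian of $\varphi$ is a unit, and $\varphi$ maps $(\tilde M,\tilde D)$ biholomorphically to $(N,D_N)$.
\end{proof}

\section{Complements}

Nothing in this section is needed for theorem \ref{T:main}. We first justify the two conventions in its statement. Then we recover the universal property through which uniqueness is proved in \cite{Re}.

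\begin{remark}\label{R:conv}
Without the condition $j\xi=e$ one could replace $(g,j)$ by $(c^2g,c^{-1}j)$ for any $c\in\mc^*$.

If $f(M)\cap D_N=f(D)$ is only an equality of sets, then the proof still gives a unique logarithmic map $\varphi$ whose differential is bijective and respects all the data. But $\varphi$ may be ramified. For an example let $N$ be the quantum cohomology of $\mathbb{P}^1$. It has coordinates $(q,x)$, divisor $\{q=0\}$, unit $e=\p_x$ and Euler field $x\p_x+2q\p_q$, and $q\p_q\circ q\p_q=qe$. For the embedding $f(t)=(t^2,t)$, the structure $f^*T_N$ with $\xi=e$ satisfies (IC), (GC) and (EC). Since $q$ pulls back to $t^2$, the pair $(N,f)$ is not isomorphic to $(\tilde M,i)$. In \cite{Re} such embeddings do not arise, because unfoldings are defined over $(M\times\mc^l,D\times\mc^l)$.
\end{remark}

\begin{proposition}
In the situation of theorem \ref{T:main}, let $L$ be a Frobenius type structure on $(M\times\mc^l,D\times\mc^l)$ which restricts to $K$ on $M\times\{0\}$. Then $(i,j)$ extends uniquely to a morphism $L\to T_{\tilde M}$.
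\end{proposition}

\begin{proof}
Let $z_1,\dots,z_l$ be the coordinates on $\mc^l$. Unfold $L$ with the monomials which were used for $K$. This gives a structure $\tilde L$ on $\tilde M\times\mc^l$. By the uniqueness in lemma \ref{L:flow}, it restricts to $T_{\tilde M}$ at $z=0$. By lemma \ref{L:ext}, applied to $L$ and to $K$, it suffices to show that the identity of $T_{\tilde M}$ extends uniquely to a morphism $\tilde L\to T_{\tilde M}$.

Extend $e$ to any section $\zeta$ of $\tilde L$. Then $X\mapsto\calc_X\zeta$ maps the logarithmic fields tangent to the factor $\tilde M$ bijectively onto $\tilde L$. Adding such a field to $\p_{z_\alpha}$, we get a field $Y_\alpha$ with $\calc_{Y_\alpha}\zeta=0$. The endomorphism $\calc_{Y_\alpha}$ kills every $\calc_X\zeta$, so it is zero. By \eqref{E:C} also $\calc_{[Y_\alpha,Y_\beta]}=0$. As $[Y_\alpha,Y_\beta]$ is tangent to the factor $\tilde M$, it vanishes.

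So the flows of the $Y_\alpha$ commute, and they preserve the divisor. Starting from $z=0$, they define a new product decomposition in which $Y_\alpha=\p_{z_\alpha}$. Let $\rho$ be the new projection to $\tilde M$. By \eqref{E:B} all $B_a$ are parallel in the directions $z_\alpha$. Hence parallel transport identifies $\tilde L$ with $\rho^*T_{\tilde M}$, and this is an extension. For any extension $(f,h)$, the equation $\calc_{Y_\alpha}=0$ gives $f_*Y_\alpha=f_*Y_\alpha\circ e=0$. Thus $f=\rho$, and the flat isomorphism $h$ is determined by its restriction to $z=0$.
\end{proof}

\end{document}
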